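\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype,parskip,tikz}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\dist}{dist}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\defn}[1]{\emph{#1}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{\bf A short proof that\\ fat minors cannot be thinned}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davies, Hickingbotham, Illingworth, and McCarty showed that, for some finite graph $H$, the graphs with no $3$-fat $H$ minor are not uniformly quasi-isometric to graphs with no $2$-fat $H$ minor. We give a short, self-contained proof of this theorem, and of its version for length spaces, with $H=K_{12}$. We reduce the effect of a quasi-isometry to the identification of some vertices in a fixed graph, and then find the minor using the classical theorem of Menger.
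\end{abstract}

\section{Introduction}

A fat minor is a minor whose parts are required to be far apart and not merely disjoint. The notion goes back to Chepoi, Dragan, Newman, Rabinovich, and Vax\`es~\cite{CDNRV} and to Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot, and Scott~\cite{BBEGLPS}, and is now central to coarse graph theory. Georgakopoulos and Papasoglu~\cite{GP} conjectured that, for each finite graph $H$, every graph with no $K$-fat $H$ minor is quasi-isometric to an $H$-minor-free graph, with constants depending only on $H$ and $K$.

The conjecture holds when $H$ is $K_3$~\cite{Manning,GP}, $K_4$~\cite{AJKW}, $K_{2,t}$~\cite{ADG1}, or a disjoint union of cycles~\cite{ABBD}. Davies, Hickingbotham, Illingworth, and McCarty~\cite{DHIM} showed that it fails in general. We give a short proof of their theorem, in the following form.

\begin{thm}\label{thm:graphs}
For each $q\in\NN$, there is a finite graph $G_q$ with no $3$-fat $K_{12}$ minor such that every graph to which $G_q$ is $q$-quasi-isometric has a $2$-fat $K_{12}$ minor, and in particular a $K_{12}$ minor.
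\end{thm}

The same proof gives their theorem for length spaces, with $2^{-7q^2}$ in place of their smaller constant $2^{-13q^2}$.

\begin{thm}\label{thm:spaces}
Every length space to which the graph $G_q$ of Theorem~\ref{thm:graphs} is $q$-quasi-isometric has a $2^{-7q^2}$-fat $K_{12}$ minor.
\end{thm}

We know of three earlier disproofs of the conjecture, all based on the counterexample of Nguyen, Scott, and Seymour~\cite{NSS} to the coarse Menger conjecture. In~\cite{DHIM}, the graph $H$ consists of two copies of $K_{15}$ joined by three edges. Two of these edges are routed through the quasi-isometric image by hand, which takes a long sequence of distance estimates and a parity argument. Albrechtsen, Distel, and Georgakopoulos~\cite{ADG2} showed that $H$ can be as small as $K_{2,2,2}$. They analyse the graphs of~\cite{NSS} in detail and prove a self-similarity theorem for them, using the coarse Menger theorem for two paths~\cite{AHJKW,GP}. Albrechtsen and Davies~\cite{AD} used a further, recursive construction~\cite{NSS4} to force arbitrarily large clique minors in the image.

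Our main simplification is that no routing is done in the image at all. The graph $G_q$ is the union of a binary tree and a long subdivision of a graph $F$. One distance estimate shows that every quasi-isometric image of $G_q$ contains $F$ as a fat minor, except that some leaves of the tree may have been identified. We never need to know which ones, because Menger's theorem gives a subdivision of $K_{12}$ after \emph{any} such identification. Also, since $H$ is a single clique, one application of the Helly property locates any model of $H$ in $G_q$. These two classical facts are the only results that we quote.

Several ingredients come from earlier work. The core of $G_q$ is essentially the graph of~\cite{NSS} with alternate segments of its bottom path contracted, and Lemma~\ref{lem:paths} and its proof adapt~\cite[2.2]{NSS}. From~\cite{DHIM} we take the plan of attaching a subdivided clique to a core of small treewidth, and of passing to components of thickened images. The use of Menger's theorem may be compared with the use of its coarse version in~\cite{ADG2}.

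\section{Preliminaries}

Our definitions are those of~\cite{DHIM}. A metric space is a \defn{length space} if the distance between any two points is the infimum of the lengths of the paths joining them. When the space is a graph, all our sets are sets of vertices, and such a set is path-connected if it induces a connected subgraph. A \defn{$(Y,Z)$-path} is a path that starts in $Y$ and ends in $Z$. We write $N_G^r[Y]$ for the set of points of $G$ joined to $Y$ by a path of length at most $r$. If $Y$ is path-connected, then so is $N_G^r[Y]$.

Two elements of $V(H)\cup E(H)$ are \defn{incident} if one is an edge and the other is an end of it. For $K>0$, a \defn{$K$-fat model} of $H$ in $G$ is a family $(B_z\colon z\in V(H)\cup E(H))$ of non-empty path-connected sets such that, for all distinct $y$ and $z$,
\begin{itemize}
\item $B_y$ meets $B_z$ if $y$ and $z$ are incident; and
\item $\dist_G(B_y,B_z)\geq K$ otherwise.
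\end{itemize}
When such a model exists, $H$ is a \defn{$K$-fat minor} of $G$. If a subdivision of $H$ is a $K$-fat minor of $G$, then so is $H$: for each subdivided edge, take the union of the sets of its edges and internal vertices. A fat model in a graph also yields an ordinary minor. Indeed, for each edge $uv$, take a minimal $(B_u,B_v)$-path in $B_{uv}$ and add its interior to whichever of $B_u$ and $B_v$ we like. These \defn{enlarged branch sets} are disjoint and connected, and those of $u$ and $v$ are adjacent whenever $uv\in E(H)$.

We say that $G$ is \defn{$q$-quasi-isometric} to $\widehat G$ if there is a map $\phi\colon G\to\widehat G$ such that
\[
q^{-1}\dist_G(x,y)-q\leq\dist_{\widehat G}(\phi(x),\phi(y))\leq q\dist_G(x,y)+q
\]
for all $x,y$, and every point of $\widehat G$ is within distance $q$ of a point in the image. If $\widehat G$ is a graph, then $\phi$ takes its values in $V(\widehat G)$.

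A \defn{tree-decomposition} of a graph assigns a set of vertices, called a \defn{bag}, to each node of a tree, so that the ends of every edge share a bag and the bags containing any given vertex form a non-empty subtree. We use two standard facts about finite graphs (see~\cite{Diestel}).
\begin{itemize}
\item \textbf{Menger's theorem.} If no set of at most one vertex meets every $(Y,Z)$-path, then there are two disjoint $(Y,Z)$-paths.
\item \textbf{The Helly property.} Given a tree-decomposition and a family of pairwise adjacent connected sets, some bag meets every set in the family.
\end{itemize}

\section{The counterexample}

\subsection{The construction}

Fix $q\in\NN$, and let $d=7q^2$ and $n=2^d$. Take disjoint sets $X=\{x_1,\dots,x_{12}\}$, $L=\{\ell_1,\dots,\ell_n\}$, and $\{p_1,\dots,p_n\}$, and define the \defn{columns}
\[
C_0=\{x_1,x_2\},\qquad C_i=\{\ell_i,p_i\}\quad(1\leq i\leq n),\qquad C_{n+1}=\{x_3,x_4\}.
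\]
Let $F$ be the graph on these $2n+12$ vertices whose edges are
\begin{itemize}
\item all pairs in $X$, except $x_1x_3$ and $x_2x_4$; and
\item all pairs between consecutive columns, except the pairs $\ell_i\ell_{i+1}$.
\end{itemize}
Let $T$ be a complete binary tree with root $x_5$ and leaves $\ell_1,\dots,\ell_n$ from left to right, whose other vertices are new. Each leaf is at distance $d$ from $x_5$ in $T$. Let $F^\star$ be obtained from $F$ by replacing every edge by a path of length $3d$, and set
\[
J=F\cup T\qquad\text{and}\qquad G_q=F^\star\cup T.
\]
Thus $G_q$ is a subdivision of $J$; see Figure~\ref{fig:G}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.35,yscale=1.1,
  vx/.style={circle,fill,inner sep=1.4pt}]
\draw[dotted,thick] (0,0)--(9,0) (0,1)--(1,1) (8,1)--(9,1);
\foreach \i in {0,...,8}{
  \draw[dotted,thick] (\i,0)--(\i+1,1) (\i,1)--(\i+1,0);}
\foreach \i in {1,3,5,7}{
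  \draw (\i,1)--(\i+0.5,1.7) node[vx]{} --(\i+1,1);}
\foreach \i in {1.5,5.5}{
  \draw (\i,1.7)--(\i+1,2.4) node[vx]{} --(\i+2,1.7);}
\draw (2.5,2.4)--(4.5,3.1) node[vx]{} --(6.5,2.4);
\foreach \i in {0,...,9}{\node[vx] at (\i,0){}; \node[vx] at (\i,1){};}
\foreach \i in {1,...,8}{
  \node[below=2pt] at (\i,0){$p_{\i}$};
  \node[below=4pt] at (\i,1){\footnotesize$\ell_{\i}$};}
\node[left] at (0,1){$x_1$};  \node[left] at (0,0){$x_2$};
\node[right] at (9,1){$x_3$}; \node[right] at (9,0){$x_4$};
\node[above] at (4.5,3.1){$x_5$};
\end{tikzpicture}
\caption{The construction, drawn with $d=3$. The edges of $T$ are solid and those of $F$ are dotted. The vertices $x_6,\dots,x_{12}$ and the edges inside $X$ are omitted.}
\label{fig:G}
\end{figure}

Let $v\in V(T)$, and suppose that the subtree rooted at $v$ has leaves $\ell_a,\dots,\ell_b$. We say that $v$ \defn{spans} $[a,b]$, and write $J_v$ for the subgraph of $J$ induced by this subtree together with $C_a,\dots,C_b$. If $v$ is not a leaf, then its children $u$ and $u'$ span $[a,m]$ and $[m+1,b]$ for some $m$, and $J_v-v$ consists of the disjoint graphs $J_u$ and $J_{u'}$ and the three edges
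\begin{equation}\label{eq:three}
\ell_mp_{m+1},\qquad p_mp_{m+1},\qquad p_m\ell_{m+1}.
\end{equation}
Two properties of the construction follow by induction from this description.

\begin{lem}\label{lem:paths}
Suppose that $v\in V(T)$ spans $[a,b]$, and that $P$ and $Q$ are disjoint $(C_a,C_b)$-paths in $J_v-v$. Then $T$ contains a $(P,Q)$-path of length at most $2$.
\end{lem}

\begin{proof}
We use induction on $b-a$. If $v$ is a leaf, then $J_v-v$ has only one vertex and no such paths exist. Otherwise, let $u$, $u'$, $m$ be as above. Both paths use an edge from~\eqref{eq:three}, and $p_mp_{m+1}$ shares an end with each of the other two. So we may assume that, of these edges, $P$ uses only $\ell_mp_{m+1}$ and $Q$ uses only $p_m\ell_{m+1}$.

The path $R$ in $T$ from $\ell_m$ to $\ell_{m+1}$ starts in $P$, passes through $v$, and ends in $Q$. If every vertex of $R-v$ lies in $P\cup Q$, then $R$ contains the required path. So suppose that some vertex $w$ of $R-v$ lies on neither $P$ nor $Q$. By left--right symmetry, we may assume that $w$ is in $J_u$, and so spans $[c,m]$ for some $c\geq a$.

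Now $P\cap J_u$ and $Q\cap J_u$ are paths from $C_m$ to $C_a$. Every edge of $J_u$ that leaves $J_w$ does so from $w$ or from $C_c$. Hence, starting from $C_m$, both paths reach $C_c$ without leaving $J_w-w$. The result follows by applying the inductive hypothesis to $w$.
\end{proof}

\begin{lem}\label{lem:bags}
$G_q$ has a tree-decomposition in which $X$ is the only bag with more than eleven vertices.
\end{lem}

\begin{proof}
If $v$ spans $[a,b]$, let $\partial v=\{v\}\cup C_a\cup C_b$, a set of size at most five. We claim that $J_v$ has a tree-decomposition with bags of size at most eleven, one of which contains $\partial v$. For a leaf, one bag suffices. If $v$ has children $u$ and $u'$, take such decompositions of $J_u$ and $J_{u'}$, and join a bag containing $\partial u$ and a bag containing $\partial u'$ to the new bag $\{v\}\cup\partial u\cup\partial u'$. This proves the claim.

Apply the claim to the root $x_5$. To a bag containing $\partial x_5$ attach the nine-vertex bag $\partial x_5\cup C_0\cup C_{n+1}$, and to this attach the bag $X$. The result is a tree-decomposition of $J$. Finally, each time an edge $yz$ is subdivided by a new vertex $s$, attach $\{y,s,z\}$ to a bag containing $y$ and $z$.
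\end{proof}

\subsection{Avoiding a fat clique}

\begin{lem}\label{lem:avoid}
$K_{12}$ is not a $3$-fat minor of $G_q$.
\end{lem}

\begin{proof}
Suppose that sets $B_i$ and $B_{ij}$, indexed by the vertices and edges of $K_{12}$, form a $3$-fat model in $G_q$. Fix $i$, and form enlarged branch sets without adding anything to $B_i$. By the Helly property, some bag from Lemma~\ref{lem:bags} meets all twelve of these disjoint sets. This bag must be $X$, so $B_i$ meets $X$. As this holds for every $i$, we may relabel so that $B_i\cap X=\{x_i\}$.

It follows that $B_1\cup B_{13}\cup B_3$ contains an $(x_1,x_3)$-path and $B_2\cup B_{24}\cup B_4$ contains an $(x_2,x_4)$-path. These paths are at distance at least $3$ in $G_q$, and neither has an internal vertex in $X$. Take the corresponding paths in $J$ and delete their ends. Since $x_1x_3$ and $x_2x_4$ are not edges of $J$, this leaves two disjoint $(C_1,C_n)$-paths in $J-X=J_{x_5}-x_5$. By Lemma~\ref{lem:paths}, they are joined by a path of length at most $2$ in $T\subseteq G_q$, a contradiction.
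\end{proof}

\subsection{Finding a fat clique}

Together with Lemma~\ref{lem:avoid}, the next lemma gives Theorems~\ref{thm:graphs} and~\ref{thm:spaces}.

\begin{lem}\label{lem:find}
Suppose that $G_q$ is $q$-quasi-isometric to a graph or length space $\widehat G$. Then $K_{12}$ is a $K$-fat minor of $\widehat G$, where $K=2$ if $\widehat G$ is a graph and $K=1/n$ otherwise.
\end{lem}

We prepare for its proof with two lemmas. The first is the heart of the argument, while the second is needed only for Theorem~\ref{thm:spaces} and is a variant of a lemma in~\cite{DHIM}.

Given a partition $\mathcal P$ of $L$, let $F/\mathcal P$ be obtained from $F$ by identifying each part to a single vertex and keeping one edge from each class of parallel edges. No loops arise, since $L$ is independent in $F$.

\begin{lem}\label{lem:quotient}
For every partition $\mathcal P$ of $L$, the graph $F/\mathcal P$ contains a subdivision of $K_{12}$.
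\end{lem}

\begin{proof}
We keep the names $\ell_i$ and $C_i$ for their images in $F/\mathcal P$. The path $p_1\dots p_n$ is a $(C_1,C_n)$-path in $(F/\mathcal P)-X$, and it remains one if any single $p_i$ is replaced by $\ell_i$. So no vertex meets all such paths, and by Menger's theorem there are two disjoint ones. As $C_0$ is complete to $C_1$ and $C_{n+1}$ is complete to $C_n$, we can extend one to an $(x_1,x_3)$-path and the other to an $(x_2,x_4)$-path. These replace the only two edges missing from $X$.
\end{proof}

\begin{lem}\label{lem:components}
Let $Y$ be the union of non-empty path-connected sets $Y_1,\dots,Y_n$ in a length space. For some $\rho\in[0,1]$, the path-components of $N^\rho[Y]$ are pairwise at distance at least $1/n$.
\end{lem}

\begin{proof}
Each $N^\rho[Y_i]$ is path-connected, so the path-components of $N^\rho[Y]$ correspond to the parts of a partition of $\{1,\dots,n\}$. This partition can only coarsen as $\rho$ grows, and so it changes at most $n-1$ times. Hence it is the same at $\rho$ and at $\rho+1/n$ for some $\rho\in\{0,1/n,\dots,(n-1)/n\}$. A path of length less than $1/n$ between two path-components of $N^\rho[Y]$ would lie in $N^{\rho+1/n}[Y]$ and merge two parts, so there is no such path.
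\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:find}]
For $v\in V(F)$ let $A_v=N^d_{F^\star}[\{v\}]$, and for $e\in E(F)$ let $A_e$ be the middle third of the path replacing $e$. These sets form a $d$-fat model of $F$ in $F^\star$. Call a pair of distinct elements of $V(F)\cup E(F)$ \defn{remote} if they are not incident and not both in $L$.

\textbf{Claim:} If $y,z$ are remote, then $\dist_{G_q}(A_y,A_z)\geq d$.

Indeed, an $(A_y,A_z)$-path of length less than $d$ must use an edge of $T$. Each of its maximal non-trivial subpaths in $T$ has both ends in $L\cup\{x_5\}$, and so has both ends in $L$, since $\dist_T(x_5,L)=d$. Considering the first and last such subpaths, we see that $A_y$ and $A_z$ are both at distance less than $d$ from $L$ in $F^\star$. This forces $y,z\in L$, which proves the claim.

Let $\phi\colon G_q\to\widehat G$ be a $q$-quasi-isometry, and put $\widehat A_z=N^{q+1}_{\widehat G}[\phi(A_z)]$ for $z\in V(F)\cup E(F)$. The images of adjacent vertices are at distance at most $2q$, and so are joined by a path of length at most $2q+1$. Thus each $\widehat A_z$ is path-connected. If $y,z$ are incident, then $\widehat A_y$ meets $\widehat A_z$. If they are remote, then the claim gives
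\begin{equation}\label{eq:far}
\dist_{\widehat G}(\widehat A_y,\widehat A_z)\geq d/q-q-2(q+1)=4q-2\geq2.
\end{equation}

So only the sets $\widehat A_\ell$ with $\ell\in L$ can be too close to one another. Let $Y$ be their union. If $\widehat G$ is a graph, let $\rho=0$; otherwise take $\rho$ from Lemma~\ref{lem:components}. In either case, the path-components of $N^\rho_{\widehat G}[Y]$ are pairwise at distance at least $K$; for a graph, this just says that distinct components of an induced subgraph are non-adjacent. There is a partition $\mathcal P$ of $L$ such that these path-components are the sets
\[
B_S=\bigcup_{\ell\in S}N^\rho_{\widehat G}[\widehat A_\ell]\qquad(S\in\mathcal P).
\]
Represent each vertex $S\in\mathcal P$ of $F/\mathcal P$ by $B_S$, and every other vertex or edge $z$ of $F/\mathcal P$ by $B_z=\widehat A_z$. The sets of incident elements meet, and distinct sets $B_S$ are at distance at least $K$. Any other non-incident pair in $F/\mathcal P$ arises only from remote pairs in $F$, so by~\eqref{eq:far} its two sets are at distance at least $2-\rho\geq K$. Therefore $F/\mathcal P$ is a $K$-fat minor of $\widehat G$, and by Lemma~\ref{lem:quotient} so is $K_{12}$.
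\end{proof}

\section{Concluding remarks}

We end with two comments on the proof. First, Lemma~\ref{lem:find} makes no use of the shape of $T$: it needs only that $T$ meets $F^\star$ in $L\cup\{x_5\}$ and that $\dist_T(x_5,L)\geq d$. Nor does it use that the image of $\phi$ is coarsely dense, so both theorems hold for quasi-isometric embeddings.

Second, by enlarging $X$ we may replace $K_{12}$ by $K_t$ for any $t\geq12$. We have not tried to minimise $t$, and our argument does not recover the small counterexamples of~\cite{ADG2} or the unbounded clique minors of~\cite{AD}. By~\cite{ADG2}, the conjecture of Georgakopoulos and Papasoglu fails for $K_t$ whenever $t\geq6$. To our knowledge, the case of $K_5$ remains open.

\end{document}
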